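# Singular solutions of the reflection equation for the $U_q[G_2]$ and general quantum affine vertex models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary Yang–Baxter equation without assuming that the reflection matrix is regular or invertible. Consider the $R$-matrix of any irreducible finite-dimensional module of any quantum affine algebra, with $q$ not a root of unity. We prove that a non-invertible solution maps the states on one face of the weight polytope isomorphically onto those on the opposite face, and annihilates all other states. Such solutions are therefore in bijection with the invertible solutions of reflection equations with fewer states. For the $U_q[G_2]$ vertex model we list all of them, for every $q$ with $q^8\neq1$ and $q^{12}\neq1$. They form six families with three continuous parameters each.

Keywords: reflection equation, $K$-matrices, quantum affine algebras, $U_q[G_2]$

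## 1 Introduction

An integrable vertex model with state space $V$ is specified by a matrix $\check R(x)$ on $V\otimes V$ that obeys the Yang–Baxter equation [1],

$$\check R_{12}(x)\check R_{23}(xy)\check R_{12}(y)=\check R_{23}(y)\check R_{12}(xy)\check R_{23}(x).\tag{1}$$

A compatible boundary is described by a matrix $K(x)$ on $V$ that solves the reflection equation [2, 3],

$$\check R(x/y)K_1(x)\check R(xy)K_1(y)=K_1(y)\check R(xy)K_1(x)\check R(x/y).\tag{2}$$

Here and below $K_1=K\otimes I$ and $K_2=I\otimes K$.

Quantum affine algebras supply trigonometric solutions of Eq. (1) [4]. Their $K$-matrices were first sought under the regularity condition $K(1)=I$, for the six-vertex model [5] and then for the non-exceptional series [6]. For the seven-state $U_q[G_2]$ model [7], Yung and Batchelor [8] obtained the diagonal solutions. Lima-Santos and Martins [9] added two non-diagonal classes with two continuous parameters each.

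Later work weakened regularity to invertibility. Regelskis and Vlaar classified the invertible solutions for the vector representation of $A_n^{(1)}$ [10]. Quantum symmetric pairs produce invertible solutions for the classical vector representations [11] and, for a generalized form of Eq. (2), for all irreducible modules [12].

These results exclude the solutions with $\det K(x)\equiv0$, which we call *singular*. Singular solutions have been determined for the constant $gl_n$ equation [13], for a rational equation of the ABJM chain [14], and for two-state models [15]. We know of no corresponding result for the trigonometric equation in higher rank.

The purpose of this paper is to remove the invertibility hypothesis, for all affine types and all irreducible finite-dimensional modules at once. We show that the image and kernel of a solution do not depend on $x$ and are fixed by a pair of opposite faces of the weight polytope. For a general module this reduces the singular solutions exactly to invertible solutions of a smaller equation. For $U_q[G_2]$ we also solve the smaller equation.

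The paper is arranged as follows. Section 2 collects the properties of the $R$-matrix that we need. In Section 3 we derive the general result, Theorem 1. Section 4 contains the complete list for $U_q[G_2]$, Theorem 2, and a comparison with ref. [9]. We conclude in Section 5. Two appendices give the relevant Boltzmann weights and the solution of the six-vertex equation.

## 2 The $R$-matrix

Let $U$ be a quantum affine algebra, untwisted or twisted, with generators $E_i,F_i,t_i^{\pm1}$, $i=0,\dots,\ell$, and coproduct

$$\Delta(E_i)=E_i\otimes1+t_i^{-1}\otimes E_i,\qquad \Delta(F_i)=F_i\otimes t_i+1\otimes F_i .$$

These are the conventions of ref. [16] with $v=q^{-1}$. Until Section 4 we assume that $q$ is not a root of unity.

Let $V=\bigoplus V_\mu$ be an irreducible module of type 1 with $1<\dim V<\infty$. Weights refer to the finite subalgebra with nodes $1,\dots,\ell$. They lie in a Euclidean space and have rational scalar products. We write $\alpha_i$ for the weight of $E_i$ and $q_i=q^{(\alpha_i,\alpha_i)/2}$. The vectors $\alpha_0,\dots,\alpha_\ell$ obey a single linear relation, whose coefficients are positive. A subspace of $V$ is *graded* if it is spanned by weight vectors.

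For a vector $h$, let $V_h^+$ and $V_h^-$ be the sums of the weight spaces on which $(h,\mu)$ is maximal and minimal, respectively. Let $V_h^\circ$ be the sum of the weight spaces outside $V_h^-$. For $h\ne0$ the spaces $V_h^\pm$ belong to two disjoint, opposite faces of the weight polytope. For $h=0$ both equal $V$.

Given integers $s_0,\dots,s_\ell$, the module $V(x)$ is defined by $E_i\to x^{s_i}E_i$, $F_i\to x^{-s_i}F_i$. The matrix $\check R(x/y)$ is the intertwiner $V(x)\otimes V(y)\to V(y)\otimes V(x)$ that fixes the product of the highest vectors. We put $R=P\check R$, where $P$ is the permutation.

Our results are stated in the homogeneous gradation $s_i=\delta_{i0}$. Let $m$ be a positive integer and $\sigma$ a linear function with integer values on the weights. One passes to the gradation $s_i=\sigma(\alpha_i)+m\delta_{i0}$ by

$$R(x)\to(x^\sigma\otimes I)R(x^m)(x^{-\sigma}\otimes I),\qquad K(x)\to x^\sigma K(x^m)x^\sigma ,\tag{3}$$

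and this preserves Eq. (2). The gradation is *positive* if all $s_i>0$.

We shall use four standard facts.

**(R1) Unitarity** [17]. The matrix $R(z)$ is rational, conserves the total weight, and satisfies $R_{12}(z)R_{21}(1/z)=1$.

**(R2) Expansion** [16, Ch. 4; 17]. In a positive gradation, up to a non-zero constant and near $z=0$,

$$R(z)=\Big(\sum_{\gamma\in\mathbb Z_{\ge0}^{\ell+1}}z^{\gamma\cdot s}\,\Theta_\gamma\Big)q^H .\tag{4}$$

Here $q^H$ acts on $V_\mu\otimes V_\nu$ by $q^{(\mu,\nu)}$, and $\Theta_\gamma$ shifts the weight of the first factor by $\sum\gamma_i\alpha_i$. One has $\Theta_0=1$, and the $i$-th unit vector contributes $(q_i-q_i^{-1})E_i\otimes F_i$.

The power of $z$ and the weight shift together determine $\gamma$, so the terms of (4) can be separated. In particular $E_i\otimes F_i$ can be isolated in the expansions of both $R(z)$ and $R(z)^{-1}$ at $z=0$. By (R1), $F_i\otimes E_i$ can be isolated in their expansions at $z=\infty$, and $R(\infty)\propto q^{-H}$.

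**(R3) Braid operators** [16, Chs. 5 and 37]. Lusztig's invertible operators $T_i$ commute with intertwiners and implement the braid automorphisms of $U$. They send $V_\mu$ to the weight space reflected in $\alpha_i$. On an irreducible $(E_i,F_i)$-string, $T_i^2$ is diagonal, with eigenvalues depending only on the length of the string and the position in it. On a tensor product,

$$T_i=(T_i\otimes T_i)L_i,\qquad T_i^{-1}=(T_i^{-1}\otimes T_i^{-1})L_i' .\tag{5}$$

The operator $L_i-1$ is a sum of terms $F_i^n\otimes E_i^n$, and $L'_i-1$ is a sum of terms $E_i^n\otimes F_i^n$. In both, $n\geq1$ and the coefficients are scalars on each $V_\mu\otimes V_\nu$. Spectral parameters only rescale these terms and multiply $T_i$ by a scalar on each weight space. They do not affect the image of a graded subspace.

**(R4) Drinfeld generators** [18, 19]. There are elements $g^\pm_{j,n}$, $1\le j\le\ell$, of weight $\pm\alpha_j$, with the following properties.

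- Up to a scalar, each $g^+_{j,n}$ acts as $TE_iT^{-1}$ and each $g^-_{j,n}$ as $TF_iT^{-1}$, for some $i$ and some product $T$ of the operators $T_0^{\pm1},\dots,T_\ell^{\pm1}$.
- A weight vector killed by all $g^+_{j,n}$ is a multiple of the highest vector $v_+$, and products of the $g^-_{j,n}$ applied to $v_+$ span $V$.
- The same holds for the lowest vector $v_-$, with the signs exchanged.

## 3 The singular $K$-matrices

We begin with a non-zero rational solution $K(x)$ of generic rank $r$. Meromorphic solutions are treated afterwards. The subspaces

$$W(x)=\operatorname{Im}K(x),\qquad N(x)=\operatorname{Ker}K(1/x),$$

defined for generic $x$, extend to holomorphic maps from the Riemann sphere to Grassmannians. Our aim is to show that $W(x)=V_h^+$ and $N(x)=V_h^\circ$ for some $h$.

**Choice of gradation.** Consider finitely many families of subspaces $X(y)$ whose Plücker coordinates are convergent Puiseux series at $y=0$. Under (3), $W$ and $N$ transform by the rule $X(y)\to y^\sigma X(y^m)$, and we transform every family in this way.

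If the weight $\eta$ component of the Plücker vector had order $d_\eta$, its new order is $md_\eta+\sigma(\eta)$. Positive gradations correspond to the rational points $\sigma/m$ of an open simplex. By avoiding finitely many hyperplanes we make the new orders distinct for distinct $\eta$. We then take $m$ sufficiently divisible.

Each $X(y)$ is now holomorphic at $0$. The Plücker vector of $X(0)$ is a weight vector, so $X(0)$ is graded. We work in such a gradation and set

$$A=W(0),\qquad B=N(0).$$

**A linear consequence of the reflection equation.** As in refs. [3, 20], introduce $S(y;x)=R_{12}(y/x)K_1(y)R_{21}(xy)$. Exchanging $x$ and $y$ in Eq. (2) and conjugating by $P$ gives

$$S(y;x)K_2(x)=K_2(x)S(y;1/x).\tag{6}$$

For generic arguments the image of $S(y;x)$ is $R(y/x)(W(y)\otimes V)$. By (R1), the kernel of $S(1/y;x)$ is $R(y/x)(N(y)\otimes V)$. Hence both $X=W$ and $X=N$ satisfy

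$$K_2(x)R(xy)\big(X(y)\otimes V\big)\subset R(y/x)\big(X(y)\otimes V\big)\tag{7}$$

for small $y\neq0$ and generic $x$.

Let $X(y)$ be any family obeying (7) that is holomorphic at $0$ and has $X_0=X(0)$ graded. Choose a graded complement $X'$ of $X_0$. For small $y$, $X(y)$ is the graph of a map $\zeta(y):X_0\to X'$, with $\zeta(0)=0$.

Split $R$ into blocks $R^{ab}$ according to $V=X_0\oplus X'$ in the first factor. Then $R(z)(X(y)\otimes V)$ is the graph of $Z(\zeta(y),z):X_0\otimes V\to X'\otimes V$, where

$$Z(\zeta,z)=\big(R^{10}(z)+R^{11}(z)\zeta_1\big)\big(R^{00}(z)+R^{01}(z)\zeta_1\big)^{-1},\qquad \zeta_1=\zeta\otimes I.$$

Both $R(0)$ and $R(\infty)$ are diagonal and invertible. There is therefore an $\epsilon\in(0,1)$ such that $Z$ is holomorphic whenever $\|\zeta\|\le1$ and either $|z|\le\epsilon$ or $1/\epsilon\le|z|\le\infty$. Moreover

$$Z(\zeta,\infty)=q^{-H}\zeta_1q^{H}.\tag{8}$$

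Let $\Phi_y(x)\in\operatorname{End}V$ be any matrix element of $Z(\zeta(y),y/x)$, taken in the first factor with respect to weight bases. The inclusion (7) says that

$$\Phi_y(x)K(x)=K(x)\Phi_y(1/x).\tag{9}$$

As a function of $x$, $\Phi_y(x)$ is rational, with all its poles in the annulus $\epsilon|y|<|x|<|y|/\epsilon$. For small $y$ the poles of $\Phi_y(x)$ thus lie inside the unit circle, and those of $\Phi_y(1/x)$ lie outside. We shall use this separation twice.

**The limiting subspaces.** Call a graded subspace $Y$ *adapted* to $(A,B)$ if, for generic $z$,

$$A\otimes Y\ \subset\ \check R(z)(Y\otimes V)\ \subset\ V\otimes Y+B\otimes V.\tag{10}$$

**Lemma 1.** *The subspace $X_0$ is adapted to $(A,B)$. In particular, $A$ and $B$ are adapted.*

*Proof.* Choose $\rho<1$ so that $K(x)$ and $K(1/x)$ are finite and of rank $r$ for $0<|x|\le\rho$. Shrinking $\rho$, choose holomorphic maps $\iota(x):\mathbb C^r\to V$ with image $W(x)$ and $p(x):V\to\mathbb C^r$ with kernel $N(x)$ on $|x|\le\rho$.

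Near any non-zero point of this disc we can write $\iota(x)=K(x)G(x)$ and $p(x)=G'(x)K(1/x)$, with $G,G'$ holomorphic. By (9),

$$\Phi_y(x)\iota(x)=K(x)\Phi_y(1/x)G(x),\qquad p(x)\Phi_y(x)=G'(x)\Phi_y(1/x)K(1/x).$$

The right-hand sides have no poles there, and $\Phi_y$ is holomorphic at $x=0$. So $\Phi_y\iota$ and $p\Phi_y$ are holomorphic on the whole disc.

On $|x|=\rho$ they tend uniformly to zero as $y\to0$, because $Z(0,\infty)=0$. By the maximum principle the same holds on the disc. Put $x=y/z$, with $z$ fixed and generic, and let $y\to0$. We find that $Z(0,z)$ vanishes on $X_0\otimes A$ and takes values in $X'\otimes B$. Its graph therefore satisfies

$$X_0\otimes A\subset R(z)(X_0\otimes V)\subset X_0\otimes V+V\otimes B .$$

Applying $P$ gives (10). ∎

Next we solve the conditions (10). The use of braid operators here is modelled on Kashiwara's extremal vectors [21]. We write $\operatorname{wt}$ for the sum of the weights of a graded space, with multiplicities.

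**Lemma 2.** *Let $A\ne0$ and $B\ne V$ be graded subspaces, both adapted to $(A,B)$, and put*

$$h=\operatorname{wt}A-\operatorname{wt}(V/B).\tag{11}$$

*Then $A=V_h^+$ and $B=V_h^\circ$. Every non-zero adapted subspace $X\subset A$ equals $A$.*

*Proof.* Fix such an $X$, the choice $X=A$ being allowed. If $Y$ is adapted, then $R(z)^{-1}$ maps $Y\otimes A$ into $Y\otimes V$, and $R(z)$ maps $Y\otimes V$ into $Y\otimes V+V\otimes B$. The subspaces are graded, so the terms $E_i\otimes F_i$ and $F_i\otimes E_i$ isolated in (R2) have both properties. This gives

$$\begin{aligned}E_iY\not\subset Y&\ \Longrightarrow\ F_iA=0,\quad F_iV\subset B,\\ F_iY\not\subset Y&\ \Longrightarrow\ E_iA=0,\quad E_iV\subset B.\end{aligned}\tag{12}$$

Suppose that $A$ or $B$ is not stable under $F_i$. Then $E_iA=0$ and $E_iV\subset B$. Hence $(\mu,\alpha_i)\ge0$ for the weights of $A$, and $(\mu,\alpha_i)\le0$ for those of $V/B$. If all these products vanished we would have $F_iA=0$ and $F_iV\subset B$, contrary to the assumption. Thus $(h,\alpha_i)>0$.

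In the same way, $(h,\alpha_i)<0$ if $A$ or $B$ is not stable under $E_i$. If both are stable under $E_i$ and $F_i$, then $(h,\alpha_i)=0$. In that case $X$ is stable as well: otherwise (12) would make $A$ a trivial $(E_i,F_i)$-module, in which every subspace is stable. For each $i=0,\dots,\ell$ we have obtained

$$\begin{aligned}(h,\alpha_i)>0&:\quad E_iA=0,\ \ E_iV\subset B,\\ (h,\alpha_i)<0&:\quad F_iA=0,\ \ F_iV\subset B,\\ (h,\alpha_i)=0&:\quad A,B,X\text{ are stable under }E_i\text{ and }F_i.\end{aligned}\tag{13}$$

We claim that the hypotheses persist when $T_i$ or $T_i^{-1}$ is applied to the triple $(A,B,X)$. Let $Y$ be any member of the triple.

If $(h,\alpha_i)\le0$, then (13) shows that $L_i$ preserves $A\otimes Y$, $Y\otimes V$ and $V\otimes Y+B\otimes V$. Applying $(T_i\otimes T_i)L_i$ to (10), we see that $T_iY$ is adapted to $(T_iA,T_iB)$. If $(h,\alpha_i)\ge0$, the same argument works with $L_i'$ and $T_i^{-1}$.

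By (13), $Y$ is an $(E_i,F_i)$-submodule, or lies in $\operatorname{Ker}E_i$ or $\operatorname{Ker}F_i$, or contains $E_iV$ or $F_iV$. In each case (R3) gives $T_i^2Y=Y$. So $T_iY=T_i^{-1}Y$, and the claim follows. The vector $h$ is replaced by its reflection in $\alpha_i$.

The conclusions of the lemma are covariant under these operations, so we may assume $(h,\alpha_j)\ge0$ for $1\le j\le\ell$. Let $J$ be the set of those $j\geq1$ with $(h,\alpha_j)=0$. Apply (13) to the triple $T^{-1}(A,B,X)$, with $T$ as in (R4). It shows that

- $g^+_{j,n}X=0$ and $g^+_{j,n}V\subset B$ for $j\notin J$;
- $X$ and $B$ are stable under $g^\pm_{j,n}$ for $j\in J$.

Any non-zero weight vector of $X$ can be raised to a non-zero multiple of $v_+$ by successive operators $g^+_{j,n}$. At each step $j$ must lie in $J$, and the result stays in $X$. Hence $X\subset V_h^+$ and $v_+\in X$. Products of the $g^-_{j,n}$ with $j\in J$, applied to $v_+$, span $V_h^+$. So $X=V_h^+$, and in particular $A=V_h^+$.

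Products of the $g^+_{j,n}$ applied to $v_-$ span $V$, and those containing an index $j\notin J$ lie in $B$. Thus $B\supset V_h^\circ$. If $B$ contained a non-zero weight vector of $V_h^-$, we could lower it to a multiple of $v_-$ using only $j\in J$. Then $v_-\in B$, and so $B=V$. This is excluded, and therefore $B=V_h^\circ$. ∎

**Independence of the spectral parameter.** We return to Eq. (9), with $y$ small and fixed. It shows that $\Phi_y(x)$ preserves $W(x)$ and $N(x)$, and that

$$\det\big(\Phi_y(x)\big|_{W(x)}\big)=\det\big(\Phi_y(1/x)\big|_{V/N(1/x)}\big).$$

The left side is holomorphic for $1\le|x|\le\infty$, and the right side for $|x|\le1$. Both are therefore constant. Evaluating the left side at $x=0$ and the right side at $x=\infty$ gives

$$\det\big(\Phi_y(0)\big|_A\big)=\det\big(\Phi_y(0)\big|_{V/B}\big).$$

Let $\phi(y)$ be the matrix element of $\zeta(y)$ that corresponds to $\Phi_y$, and let $\beta$ be its weight. By (8), $\Phi_y(0)$ acts on $V_\mu$ as $\phi(y)q^{-(\beta,\mu)}$. With $h$ given by (11), we obtain

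$$\phi(y)^r\big(q^{(h,\beta)}-1\big)=0.\tag{14}$$

For $X=W$, Lemma 2 says that $\zeta$ maps $V_h^+$ to its graded complement. For $X=N$, it maps $V_h^\circ$ to $V_h^-$. In both cases $(h,\beta)$ is a negative rational number. Since $q$ is not a root of unity, $\zeta=0$, and

$$W(x)=V_h^+,\qquad N(x)=V_h^\circ\qquad\text{for all }x.\tag{15}$$

These spaces are graded, so (15) also holds in the homogeneous gradation. The case $h=0$ is that of an invertible solution.

**Meromorphic solutions.** Now let $K(x)\neq0$ be meromorphic on a connected open set. Take a basis $f_1,\dots,f_n$ of the $\mathbb C(x)$-span of its entries and write $K=\sum f_jK^{j}$. The rational matrices $K^j$ are linearly independent over $\mathbb C(x)$.

The products $f_i(x)f_j(y)$ are linearly independent over $\mathbb C(x,y)$, as one sees by clearing denominators and treating one variable at a time. Equation (2) is bilinear in $K(x)$ and $K(y)$. It therefore holds with $K(x)$ replaced by any $K^i(x)$ and $K(y)$ by any $K^j(y)$.

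Suppose that $n\ge2$. Every matrix $K^1+cK^2$, $c\in\mathbb C$, is a non-zero rational solution and obeys (15). The polytope has finitely many faces, so two of these matrices, say $M$ and $M'$, have the same image $V_h^+$ and the same kernel.

Regard $M$ and $M'$ as isomorphisms $V_h^-\to V_h^+$, and let $\lambda(y)$ be a Puiseux branch at $0$ of an eigenvalue of $M'M^{-1}$. Because $M$ and $M'$ are independent,

$$X(y)=\operatorname{Im}\big(M'(y)-\lambda(y)M(y)\big)$$

is a non-zero proper subspace of $V_h^+$. By the bilinear form of (6), it obeys (7) with $K=M$. Include this family in the choice of gradation. Lemma 1 then makes $X(0)$ a non-zero proper adapted subspace of $A=V_h^+$, which contradicts Lemma 2. Hence $n=1$.

**The reduced equation.** Conversely, let $h\ne0$, and let $K(x)$ be any matrix that vanishes on $V_h^\circ$ and is given on $V_h^-$ by a map $k(x):V_h^-\to V_h^+$. Denote by $\check R^{\pm\pm}$ the restriction of $\check R$ to $V_h^\pm\otimes V_h^\pm$. Denote by $\check R^{+-}$ its block from $V_h^+\otimes V_h^-$ to $V_h^-\otimes V_h^+$.

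In the product $K_1\check RK_1$, the matrix $\check R$ must take the first factor from $V_h^+$ to $V_h^-$. Weight conservation then forces it to take the second factor from $V_h^-$ to $V_h^+$. The product thus has a single block, from $V_h^-\otimes V_h^-$ to $V_h^+\otimes V_h^+$. Equation (2) is therefore equivalent to

$$\check R^{++}(x/y)\,k_1(x)\,\check R^{+-}(xy)\,k_1(y)=k_1(y)\,\check R^{+-}(xy)\,k_1(x)\,\check R^{--}(x/y).\tag{16}$$

This has the form of Cherednik's generalized reflection equation [22]. Collecting the steps, we have proved the following.

**Theorem 1.** *Let $V$ be a non-trivial irreducible finite-dimensional type 1 module of a quantum affine algebra, with $q$ not a root of unity.*

*(i) Every meromorphic solution of Eq. (2) is a scalar function times a rational matrix.*

*(ii) A non-zero meromorphic $K(x)$ is a singular solution if and only if, for some $h\neq0$, it vanishes on $V_h^\circ$ and restricts to a generically invertible solution $k(x):V_h^-\to V_h^+$ of Eq. (16). The pair of faces is determined by $K$.*

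In particular, every singular solution satisfies $K(x)K(y)=0$. A solution is automatically invertible if it has a non-zero diagonal entry in a weight basis, or if its rank exceeds $\frac12\dim V$.

For the smallest modules of the exceptional algebras, the weights on the boundary of the polytope form one Weyl orbit and have multiplicity one. The rank must then be the number of vertices of each of two opposite faces. Counting the orbits of the highest and lowest weights under the proper parabolic subgroups of the Weyl group leaves only the following values.

| Algebra | $\dim V$ | Ranks allowed for a non-zero singular solution |
|---|---|---|
| $G_2^{(1)}$ | 7 | 1, 2 |
| $F_4^{(1)}$ | 26 | 1, 2, 3, 6 |
| $E_6^{(1)}$ | 27 | 1, 2, 3, 6 |
| $E_7^{(1)}$ | 56 | 1, …, 7, 12 |
| $E_8^{(1)}$ | 249 | 1, …, 8, 14 |

## 4 The $U_q[G_2]$ $K$-matrices

We now take the seven-state $\check R$-matrix in the basis of ref. [9], with Weyl matrices ${\rm e}_{ij}$ and $i'=8-i$. State 4 has weight zero. The other weights are the short roots, with $(\mu_i,\mu_i)=2$ and $\mu_{i'}=-\mu_i$. They form a hexagon in the cyclic order $1,2,5,7,6,3$.

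In the polynomial normalization of ref. [9], $\check R(1)$ is $(q^2-1)(q^8-1)(q^{12}-1)$ times the identity. We require only that $q\neq0$ and that this factor does not vanish:

$$q^8\ne1,\qquad q^{12}\ne1.\tag{17}$$

Let us check that Section 3 remains valid at the roots of unity allowed by (17). Graded subspaces are now those spanned by basis vectors.

The $(E_i,F_i)$-strings in $V$ have length at most three. Length three occurs only for the short root, so all strings remain irreducible, because $q+q^{-1}\ne0$. The matrices in (R1)–(R3) are locally continuous in $q$ on the domain (17), and these identities extend by continuity. The coefficients $q_i-q_i^{-1}$ are non-zero because $q^6\ne1$. Property (R4) holds with $E_1,E_2,F_1,F_2$ in place of the $g^\pm_{j,n}$, since they link the states $1,\dots,7$ in a chain with non-zero coefficients.

The only other use of the hypothesis on $q$ was in Eq. (14). Here $h=2\operatorname{wt}V_h^+$, and there are two cases.

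- For a vertex of the hexagon, $(h,\mu)$ takes the values $0,\pm2,\pm4$. Hence $(h,\beta)\in\{-2,-4,-6,-8\}$.
- For an edge, $(h,\mu)$ takes the values $0,\pm6$. Hence $(h,\beta)\in\{-6,-12\}$.

In both cases (17) gives $q^{(h,\beta)}\ne1$. So Theorem 1 holds for this model under (17).

Every vertex lies on an edge. It is therefore enough to solve Eq. (16) on the six edges, without requiring $k$ to be invertible. For an edge $[ij]$ with $i<j$, we use the ordered basis $(i,j)$ of $V_h^+$ and $(j',i')$ of $V_h^-$. Introduce the six-vertex matrix

$$\check r(x)=\begin{pmatrix}q^2-x&0&0&0\\0&(q^2-1)x&q(1-x)&0\\0&q(1-x)&q^2-1&0\\0&0&0&q^2-x\end{pmatrix}.\tag{18}$$

The weights quoted in Appendix A give, in the polynomial normalization,

$$\begin{aligned}\check R^{++}(x)&=\check R^{--}(x)=(q^8-x)(q^{12}-x)\,\check r(x),\\ \check R^{+-}(x)&=q^{13}(q^4-x)(1-x)\,(D^{-1}\otimes I)\,\check r(x/q^{10})\,(I\otimes D).\end{aligned}\tag{19}$$

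Here $D=\operatorname{diag}(1,\tau_{ij})$, with

$$\tau_{12}=\tau_{67}=1,\qquad \tau_{13}=\tau_{57}=-q^3,\qquad \tau_{25}=\tau_{36}=q^4.\tag{20}$$

Substitute $k(x)=\kappa(x/q^5)D$ into Eq. (16). Since $D\otimes D$ commutes with $\check r$, it factors out on the right of both sides. What remains is Eq. (2) for $\kappa$ and $\check r$, in the variables $x/q^5$ and $y/q^5$. All solutions of that equation are given in Appendix B, and we arrive at the following list.

**Theorem 2.** *Assume (17). A meromorphic matrix is a singular solution of the $U_q[G_2]$ reflection equation if and only if it is a scalar function times*

$$K^{[ij]}(x)=(a+b\xi)\,{\rm e}_{ij'}+\tau_{ij}\,\xi\,(b+a\xi)\,{\rm e}_{ji'}+(1-\xi^2)\big(c\,{\rm e}_{ii'}+d\,{\rm e}_{jj'}\big),\qquad \xi=\frac{x}{q^5}.\tag{21}$$

*Here $[ij]$ is one of the six edges in (20), and $a,b,c,d$ are arbitrary constants.*

Each family has three free parameters $(a:b:c:d)$. A non-zero member has rank two unless $a=b=cd=0$. Those exceptions are, up to a scalar, the six rank-one matrices ${\rm e}_{ii'}$, $i\ne4$, and each is shared by two neighbouring families.

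We can compare this with the regular solutions of ref. [9]. Conjugate any solution by the operator that acts as $e^{u(h,\mu)}$ on $V_\mu$, and let $u\to\infty$ after rescaling. This shows that its block from $V_h^-$ to $V_h^+$ is again a solution. So every edge block of every solution has the form (21).

The two non-diagonal classes of ref. [9] agree with this on all six edges. Their class $K^{(3)}$ has $a=b=0$, and their class $K^{(4)}$ has $b=\pm a$. Thus all four classes of that paper obey the homogeneous relation

$$K_{ji'}(x)^2=\tau_{ij}^2\,\xi^2\,K_{ij'}(x)^2 .$$

The matrix (21) violates it when $a^2\ne b^2$. A generic singular solution is therefore not a limit of those classes.

The additional blocks also occur in regular solutions. The choice $a=c=d=0$ on the edge $[67]$ leads to

$$K(x)=I+\omega\,(x-x^{-1})({\rm e}_{61}+{\rm e}_{72}),\qquad\omega\in\mathbb C,\tag{22}$$

a triangular matrix of the kind found in type $A$ in ref. [10]. To verify it, expand Eq. (2) in $\omega$. The constant term holds because $\check R(z)=\sum\rho_\Lambda(z)P_\Lambda$ with constant projectors [7]. The quadratic term holds by Theorem 2.

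For the linear term, Eq. (19) with $\tau_{67}=1$ shows that $1\mapsto6$, $2\mapsto7$ is an isomorphism of short-root doublets. The generator $E_0$ is another such map, so $E_0\propto{\rm e}_{61}+{\rm e}_{72}$. Suppose that $P_{\Lambda'}(E_0\otimes I)P_\Lambda\ne0$. The intertwining relation for $E_0$ then gives $f(z)=\rho_{\Lambda'}/\rho_\Lambda=(1+wz)/(z+w)$ for some constant $w$. The corresponding block of the linear term is proportional to

$$(x-x^{-1})\big[f(x/y)-f(xy)\big]+(y-y^{-1})\big[f(x/y)f(xy)-1\big],$$

which vanishes identically. The solution (22) is absent from ref. [9], and it reduces to a diagonal one at $\omega=0$.

## 5 Conclusions

We have determined how a trigonometric reflection matrix can fail to be invertible. For every quantum affine algebra and every irreducible finite-dimensional module, with $q$ not a root of unity, the singular solutions are exactly the invertible solutions of Eq. (16) on pairs of opposite faces, extended by zero.

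For the $U_q[G_2]$ model they are the six families (21). This list is complete whenever the bulk matrix is regular in the sense of (17), roots of unity included. We have not classified the invertible $U_q[G_2]$ solutions. The example (22) shows that the four classes of ref. [9] do not exhaust them, and our proofs do not rely on that list.

It would be useful to make Eq. (16) equally explicit for $F_4$ and $E_{6,7,8}$, where at most fourteen states are involved. Another question is the spectrum of Sklyanin's transfer matrix with the boundaries (21). Since $K(1)$ is not invertible, the usual derivation of a local Hamiltonian does not apply to them directly.

## Appendix A: The Boltzmann weights

We quote from Appendix A of ref. [9] the matrix elements of $\check R(x)$ that enter Eq. (19). Let $[ij]$, $i<j$, be an edge. Within the edge they are

| Transition | Weight divided by $(q^8-x)(q^{12}-x)$ |
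|---|---|
| $(i,i)\to(i,i)$, $\ (j,j)\to(j,j)$ | $q^2-x$ |
| $(i,j)\to(i,j)$ | $(q^2-1)x$ |
| $(j,i)\to(j,i)$ | $q^2-1$ |
| $(i,j)\leftrightarrow(j,i)$ | $q(1-x)$ |

Applied to $[ij]$ and $[j'i']$, this is the first line of (19).

For the mixed block, set $\bar1=0$, $\bar2=3$, $\bar3=6$, $\bar5=10$, $\bar6=13$, $\bar7=16$. Then

| Transition | Weight divided by $(q^4-x)(1-x)$ |
|---|---|
| $(i,j')\to(j',i)$, $\ (j,i')\to(i',j)$ | $q^3(q^{12}-x)$ |
| $(i,i')\to(i',i)$, $\ (j,j')\to(j',j)$ | $q^4(q^{10}-x)$ |
| $(i,i')\to(j',j)$ | $(-1)^{i+j+1}q^{\bar\jmath-\bar\imath}(q^2-1)x$ |
| $(j,j')\to(i',i)$ | $(-1)^{i+j+1}q^{16+\bar\imath-\bar\jmath}(q^2-1)$ |

This is the second line of (19), with $\tau_{ij}=(-1)^{i+j+1}q^{\bar\jmath-\bar\imath-3}$. Evaluating it on the six edges gives (20).

## Appendix B: The six-vertex equation

The matrix

$$\kappa(x)=\begin{pmatrix}a+bx&c(1-x^2)\\ d(1-x^2)&x(b+ax)\end{pmatrix}\tag{B.1}$$

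is the known solution of Eq. (2) for $\check r$ [5], written in the homogeneous gradation. The equation is polynomial in $a,b,c,d$ and $q$, so it holds for all their values. We check that for $q^2\ne0,1$ every meromorphic solution is a scalar multiple of (B.1), with no regularity assumption. Compare ref. [15].

The entries $(11,11)$ and $(11,12)$ of the equation reduce to

$$\kappa_{12}(x)\kappa_{21}(y)=\kappa_{12}(y)\kappa_{21}(x),\tag{B.2}$$

$$x(1-y^2)\,\kappa_{12}(x)\kappa_{11}(y)=\kappa_{12}(y)\big[x(1-xy)\kappa_{11}(x)+(y-x)\kappa_{22}(x)\big].\tag{B.3}$$

If $\kappa_{12}\not\equiv0$, normalize it to $1-x^2$. Then (B.2) gives $\kappa_{21}=d(1-x^2)$. Equation (B.3) shows that $\kappa_{11}(y)=a+by$. Its $y$-independent part gives $\kappa_{11}-\kappa_{22}=a(1-x^2)$, which is (B.1). The case $\kappa_{21}\not\equiv0$ follows by transposition, since $\check r$ is symmetric.

If $\kappa$ is diagonal and non-zero, the entry $(12,21)$ becomes

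$$x(b+ax)\,\kappa_{11}(x)=(a+bx)\,\kappa_{22}(x),$$

where $a=y[\kappa_{11}(y)-\kappa_{22}(y)]$ and $b=\kappa_{22}(y)-y^2\kappa_{11}(y)$. For a fixed generic $y$ these constants are not both zero. This is (B.1) with $c=d=0$.
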